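\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{{\cal F}}
\newcommand{\stat}[1]{\vskip.2cm\noindent{\bf #1}}
\newcommand{\prf}{\vskip.1cm\noindent{\em Proof: }}
\newcommand{\fin}{\hfill$\blacksquare$\vskip.2cm}

\begin{document}

\title{Extension of Moyal-deformed hierarchies\\ without a linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen showed that a Moyal-deformed Lax hierarchy has
additional flows in the deformation parameters if the Lax operator lies in an
algebra that splits into two subalgebras. We prove that in $1+1$ dimensions
neither the Lax operator nor the splitting is needed. An infinite family of
commuting noncommutative evolution equations, continuous or on a lattice, has
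such an extension, and all iterated ones, under conditions on its linear part
alone. The main condition is irreducibility of the dispersion curve. For one
continuous field we determine exactly which linear parts force the existence of
an extension. We also exhibit hierarchies that have none.
\end{abstract}

\section{Introduction}
Many soliton hierarchies retain their commuting flows when the fields take values
in an arbitrary associative algebra (see \cite{OS98}, for example). One may then
multiply the fields with the Moyal product
\be
  f \ast h = \mathbf{m}( e^{P/2} f \otimes h ) \, , \qquad
  P = \sum_{m,n} \theta_{m,n} \, \partial_{t_m} \otimes \partial_{t_n}
  \label{Moyal}
\ee
where $t_1,t_2,\ldots$ are the times of the hierarchy,
$\theta_{m,n}=-\theta_{n,m}$, and $\mathbf{m}$ is the undeformed product.
Differentiation with respect to $\theta_{m,n}$ obeys a modified Leibniz rule,
\be
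  (f \ast h)_{\theta_{m,n}} = f_{\theta_{m,n}} \ast h + f \ast h_{\theta_{m,n}}
  + \tfrac12 ( f_{t_m} \ast h_{t_n} - f_{t_n} \ast h_{t_m} ) \; .
  \label{Leib}
\ee
When can evolution equations in the $\theta_{m,n}$ be added to the hierarchy
without destroying its compatibility?

After treating the AKNS and KP hierarchies \cite{DMH04hier}, Dimakis and
M\"uller-Hoissen gave a general sufficient condition \cite{DMH04ext}. The
hierarchy should have the form $L_{t_n}=[(L^n)_+,L]_\ast$ in an algebra
${\cal A}={\cal A}_+\oplus{\cal A}_-$ with associative subalgebras
${\cal A}_\pm$. The new flows then come from an enlarged linear system. For the
KP hierarchy they later iterated the deformation, which produces flows labelled
by words \cite{DMH05}, and they rederived these flows from matrix Riccati systems
and weakly nonassociative algebras \cite{DMH07}. To our knowledge, every known
existence result starts from a linear system or from such an algebraic substitute
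for it. In the classification of noncommutative equations
\cite{OS98,OW00,AS21,NW24}, however, integrability is defined by the existence of
higher symmetries.

Here we start from commuting flows only. We show that the extension exists,
together with its iterations, whenever the \emph{linearized} hierarchy satisfies
four explicit conditions. Nothing is required of the nonlinear terms. We also
show that commutativity with no condition at all is not enough. Our setting is
that of finitely many fields in $1+1$ dimensions, and the equations are formal
series in the fields with local coefficients. It includes the Toda lattice and
the $N$-reductions of the ncKP hierarchy, expanded about suitable constant
solutions. It does not include the ncKP hierarchy itself.

The proof uses the symbolic method \cite{SW98,OW00,NW24} and the study of
resonances initiated by Zakharov and Schulman \cite{ZS}. The principle that only
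terms of low degree can be obstructed goes back to Sanders and Wang \cite{SW98}.
Our use of residues is modelled on the factorization of tree amplitudes in
integrable field theories \cite{Gabai,DP22}. That a $\theta$-flow multiplies the
terms of a soliton expansion by explicit phases was observed for KP in
\cite{DMH05}. What has to be shown here is that, for an unknown hierarchy, the
phases can be chosen so that they cancel every small denominator.

Section~\ref{sec:ext} sets up the problem and states the main theorem.
Section~\ref{sec:lin} linearizes the hierarchy and determines the poles of the
linearizing transformation. Section~\ref{sec:proof} constructs the new flows.
Examples and counterexamples follow in section~\ref{sec:ex}, and
section~\ref{sec:rem} contains some remarks.

\section{Extension of hierarchies of commuting flows}
\label{sec:ext}
Let $u=(u^1,\ldots,u^r)$. We consider the free associative algebra over $\C$
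generated by the derivatives $\partial^j u^\alpha$, $j\ge0$ (\emph{continuous
case}), or by the shifts $S^j u^\alpha$, $j\in\mathbb{Z}$ (\emph{lattice case}).
Let $\F_N$ be its part of degree $N$ in the fields, and $\F=\prod_{N\ge0}\F_N$.
An \emph{operator} on $\F$ is a linear map that commutes with $\partial$,
respectively $S$, and does not lower the degree.

A \emph{hierarchy} is a sequence $D_1,D_2,\ldots$ of commuting operators that are
derivations of $\F$, such that
\be
   D_n u = K_n = \omega_n u + \mbox{terms of degree} \ge 2
\ee
with linearly independent matrices $\omega_n$ of differential, respectively
difference, operators with constant coefficients. In the continuous case we take
$D_1=\partial$. In view of (\ref{Leib}), a \emph{deformation flow} is an operator
$D_{m,n}$ that commutes with all $D_l$ and satisfies
\be
   D_{m,n}(fh) = (D_{m,n}f)\,h + f\,D_{m,n}h
   + \tfrac12 ( D_m f \, D_n h - D_n f \, D_m h ) \; .  \label{defflow}
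\ee

Suppose that mutually commuting deformation flows exist, and put
\be
   J=\exp\Big(\sum_n t_n D_n+\sum_{m<n}\theta_{m,n}D_{m,n}\Big) \; .
\ee
Exponentiation of (\ref{defflow}) gives $J(fh)=Jf\ast Jh$. Hence $Ju$ solves
the system $u_{t_n}=K_n$, $u_{\theta_{m,n}}=D_{m,n}u$, with all products read as
Moyal products, and its initial value is arbitrary. This is an extension in the
sense of \cite{DMH04ext}.

\subsection{The dispersion curve}
Let $\Gamma=\C$ in the continuous case and $\Gamma=\C/2\pi i\mathbb{Z}\cong\C^*$
in the lattice case. Replacing $\partial$ by $k$, or $S$ by $e^k$, turns
$\omega_n$ into a matrix of regular functions on $\Gamma$. Let $\cal O$ be the
algebra of all such matrices that commute with every $\omega_n$. Our first
condition is the following.
\begin{itemize}
\item[(A)] $\cal O$ is the ring of regular functions on a smooth irreducible
affine curve $V$.
\end{itemize}
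The points of $V$ will be called \emph{modes}. The momentum $k:V\to\Gamma$ is a
finite map. It has degree $r$, because the field of fractions of $\cal O$ is its
own commutant in the $r\times r$ matrices over $\C(\Gamma)$. Over an unramified
value of $k$, the space $\C^r$ is therefore a sum of $r$ joint eigenlines, one
for each mode in the fibre.

We write\footnote{Statements about curves in $\C^{\mathbb{N}}$ refer to their
projections to sufficiently many coordinates.}
\be
  \omega=(\omega_1,\omega_2,\ldots) \, , \qquad w=(k,\omega) \, , \qquad
  v=d\omega/dk
\ee
and call $v$ the \emph{velocity}. A \emph{zero mode} is a mode $o$ with $w(o)=0$.
The remaining conditions are as follows.
\begin{itemize}
\item[(B)] The $\omega_n$ generate the field $\C(V)$. In particular, $\omega$ is
injective outside a finite set.
\item[(C)] The map $k$ is unramified over $0$, and the velocities of the zero
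modes are affinely independent.
\item[(D)] If a mode $c$ satisfies $w(c)=w(a)+w(b)$ for infinitely many pairs
$(a,b)$, then $c$ is a zero mode.
\end{itemize}
For $r=1$ we have $V=\Gamma$, so that (A) and (C) always hold. If moreover we are
in the continuous case, (B) holds too.

Since the $\omega_n$ are linearly independent, neither $\omega(V)$ nor $v(V)$
lies in a finite-dimensional affine space. This has the following consequence.
\begin{itemize}
\item[(T)] If $w(b)-w(a)$ takes the same value for infinitely many pairs, then
this value is zero, and $a=b$ for almost all of them.
\end{itemize}
Indeed, a curve that is invariant under a non-zero translation is a line. So
$\omega(a)=\omega(b)$, and (B) applies.

We call $V$ \emph{symmetric} if $w(a)+w(b)=0$ for infinitely many pairs. By (A)
and (B), there is then an involution $a\mapsto\bar a$ of $V$ with
$w(\bar a)=-w(a)$ and $v(\bar a)=v(a)$. By (C) it fixes every zero mode. For
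symmetric $V$, condition (D) follows from (T).

\stat{Theorem 1.} Let a hierarchy satisfy (A)--(D). Then there are mutually
commuting operators $E_\mu$ on $\F$, labelled by the words $\mu$ in the letters
$1,2,\ldots$, with $E_\emptyset=\mathrm{id}$, $E_{(n)}=D_n$ and
\be
   E_\mu(fh)=\sum_{\mu=\mu'\mu''}E_{\mu'}f \; E_{\mu''}h \; .   \label{deconc}
\ee
They multiply according to the shuffle product of words. In particular,
\be
   D_{m,n}=\tfrac12\big(E_{(m,n)}-E_{(n,m)}\big)
\ee
are mutually commuting deformation flows.
\vskip.2cm

The last assertion is immediate from (\ref{deconc}). Longer words give the
iterated extension that was proposed in \cite{DMH04ext} and constructed for KP in
\cite{DMH05,DMH07}. The next two sections prove the theorem, and (A)--(D) are
assumed throughout them.

\section{Linearization and its poles}
\label{sec:lin}

\subsection{Resonances}
For $N\ge2$, let $X_N$ be the set of $(a_1,\ldots,a_N;a_0)\in V^{N+1}$ with
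$k_0=k_1+\cdots+k_N$, where $k_i=k(a_i)$. It is finite over $\Gamma^N$ and has
pure dimension $N$. Let $R_N\subset X_N$ be the zero set of
\be
   G=(G_1,G_2,\ldots)=\omega(a_0)-\omega(a_1)-\cdots-\omega(a_N) \; .
\ee
A \emph{resonance} is an irreducible component of $R_N$ of dimension $N-1$. For
$N=2$ we call it a \emph{proper curve} if none of $a_0,a_1,a_2$ is constant on it.

\stat{Lemma 1.} We have $\dim R_N\le N-1$. Apart from proper curves, the only
resonances are
\begin{align}
 &(o,x;x) \, , \quad (x,o;x) \, , \quad (a,\bar a;o) \, , \label{res2}\\
 &(a,\bar a,x;x) \, , \quad (x,a,\bar a;x) \, , \label{res3}\\
 &(a,x,\bar a;x) \, . \label{nonpl}
\end{align}
Here $a$ and $x$ vary in $V$, $o$ is a zero mode, and $\bar a$ occurs only if $V$
is symmetric. In particular, there are no resonances for $N\ge4$.
\prf
Let $Y$ be a component of $R_N$ of dimension $d\ge N-1$. Let $A$ be the set of
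indices $i$ for which $a_i$ is not constant on $Y$. With $\epsilon_0=-1$ and
$\epsilon_i=1$ for $i>0$, we have on $Y$
\be
  \sum_{i\in A}\epsilon_i\,dk_i=0 \, , \qquad
  \sum_{i\in A}\epsilon_i\,v(a_i)\,dk_i=0 \; .
\ee
At a general point the $dk_i$, $i\in A$, span the cotangent space. The linear
relations among them thus form a space of dimension $|A|-d\le2$, which leaves two
possibilities. Either the velocities $v(a_i)$, $i\in A$, coincide, and then
$d\le1$. Or they span a line, and then $|A|=N+1$ and $d=N-1$. This proves the
first assertion.

Let $N\ge3$, so that the second possibility holds. The line is a secant of
$v(V)$, and it determines the $a_i$ up to finitely many choices. Secants depend
on two parameters. Hence $N=3$ and the line is a general secant. A general secant
of an irreducible non-planar complex curve meets it in exactly two points
\cite[Ch.~III, \S1]{ACGH}. So the $v(a_i)$ take just two values $s,s'$, which
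vary independently.

If three of the modes had the same velocity, conservation of momentum would make
the fourth algebraic over them, and $d=1$. Hence the modes form two pairs
$\{a_0,a_l\}$ and $\{a_i,a_j\}$. The quantity $w(a_0)-w(a_l)=w(a_i)+w(a_j)$ is an
algebraic function of $s$ alone and also of $s'$ alone, so it is constant. By (T)
it vanishes, $a_0=a_l$, and $a_j=\bar a_i$.

Finally let $N=2$. If $a_1$ or $a_2$ is constant, (T) gives one of the first two
curves in (\ref{res2}). If $a_0$ is constant, (D) gives the third.
\fin

By (C), all modes at a general point of a resonance are unramified.

\subsection{The linearizing series}
The \emph{symbol} of $(f_1u^{\alpha_1})\cdots(f_Nu^{\alpha_N})$, where the $f_i$
are operators with constant coefficients, is
$f_1(k_1)\cdots f_N(k_N)\,e^{\alpha_1}\otimes\cdots\otimes e^{\alpha_N}$. In this
way an element of $\F_N^{\,r}$ becomes a regular function on $\Gamma^N$ with
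values in the linear maps $(\C^r)^{\otimes N}\to\C^r$. Substitution of a series
$\Phi$ for $u$ is given by
\be
  (f\circ\Phi)_N=\sum_j\sum_{I_1,\ldots,I_j}
  f_j(k_{I_1},\ldots,k_{I_j})\;\Phi_{I_1}\otimes\cdots\otimes\Phi_{I_j} \; .
  \label{subst}
\ee
The sum runs over the partitions of $\{1,\ldots,N\}$ into consecutive intervals.
Here $k_I=\sum_{i\in I}k_i$, and $\Phi_I$ is $\Phi_{|I|}$ evaluated at the $k_i$,
$i\in I$. That only \emph{intervals} occur reflects the noncommutativity of the
fields, and this is what the proof exploits. Products, substitutions and the
$D_n$ extend to the algebra $\F'$ of series with rational symbols.

Near unramified modes we choose holomorphic eigenvectors. We write
$\Phi(a_1,\ldots,a_N)\in\C^r$ for the value of $\Phi_N$ on them, and
$\Phi(a_1,\ldots,a_N;a_0)$ for its component along $a_0$. Orders of poles do not
depend on these choices. Let $D_n^0$ be the derivation with $D_n^0u=\omega_nu$.

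\stat{Lemma 2.} There is a series $\Phi=u+\ldots$ with rational symbols such that
the automorphism $\Phi^*f=f\circ\Phi$ of $\F'$ satisfies $\Phi^*D_n=D_n^0\Phi^*$
for all $n$.
\prf
Suppose that a substitution has made all flows linear below degree $N$, and let
$P_n$ be the term of degree $N$ in the $n$th flow. Commutativity gives
$G_mP_n=G_nP_m$ on $X_N$. By Lemma~1, $G$ does not vanish identically on any
component of $X_N$. The linear equations $G_n\Psi=-P_n$ therefore have a unique
common solution, which is a rational symbol. The substitution $u+\Psi$ removes
all the $P_n$.
\fin

In terms of symbols, the equation $K_n\circ\Phi=D_n^0\Phi$ reads
\begin{multline}
 \Big(\omega_n(k_0)-\sum_{i=1}^N\omega_n(a_i)\Big)\,\Phi(a_1,\ldots,a_N) \\
 =-\sum_{j\ge2}\sum_{I_1,\ldots,I_j}K_{n,j}(k_{I_1},\ldots,k_{I_j})\;
 \Phi(a_{I_1})\otimes\cdots\otimes\Phi(a_{I_j}) \; .  \label{rec}
\end{multline}
For $N=2$ this is $G_n\,\Phi(a,b;c)=-K_{n,2}(a,b;c)$. We call a resonance
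\emph{polar} if $\Phi$ has a pole along it.

\stat{Lemma 3.} (i) Near a point with unramified modes, every pole of
$\Phi(a_1,\ldots,a_N;a_0)$ lies on a hypersurface $H=\{(a_I;b)\in Y\}$. Here $I$
is an interval, $Y$ is a polar resonance, and $b=a_0$ if $I=\{1,\ldots,N\}$.

(ii) Let $Y$ be a proper curve or the surface (\ref{nonpl}), with local equation
$\alpha=0$. Suppose that $\Phi(a_I;b)=\rho\,\alpha^{-p}+O(\alpha^{1-p})$ along
$Y$, with $p\ge1$. Then along $H$
\be
   \Phi(\ldots,a_I,\ldots;a_0)
   =\rho\,\alpha^{-p}\,\Phi(\ldots,b,\ldots;a_0)+O(\alpha^{1-p}) \; . \label{fact}
\ee
\prf
Both parts follow by induction on $N$.

(i) Consider a general point of a hypersurface that does not arise in the stated
way from a shorter interval. There the right hand side of (\ref{rec}) is regular.
The matrices on the left commute, and their joint eigenvalues are the values of
$G$. A suitable linear combination of them is thus invertible, except on the
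eigenlines for which the hypersurface is a resonance.

(ii) At a general point of $H$, no interval other than $I$ is resonant. Indeed,
an interval properly containing $I$ becomes a general word when $a_I$ is replaced
by $b$. Any other interval omits a letter of $I$, and the remaining letters of $I$
vary independently on $Y$. So the singular terms on the right of (\ref{rec}) are
those in which $I$ lies inside one of the $I_s$. By induction, their leading
coefficients add up to $\rho$ times the right hand side of (\ref{rec}) for the
contracted word. On $H$ the two words have the same $G$, which is not identically
zero.
\fin

\subsection{Which resonances are polar}
\stat{Lemma 4.} The resonance (\ref{nonpl}) is not polar.
\prf
Suppose that $\Phi$ has a pole of order $p\ge1$ there, with leading coefficient
$\rho(a,x)$. Consider $\Phi(y,a,x,a',y';x')$ near the point
$(y,a,x,\bar a,\bar y;x)$, with general $a,x,y$. Among the intervals of length
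two or three, only the middle one $(a,x,\bar a)$ is resonant, since each of the
others consists of independent general modes. By Lemma~3(i), $\alpha^p\Phi$ is
holomorphic near this point. By Lemma~3(ii), its restriction to $\alpha=0$ is
$\rho(a,x)\,\Phi(y,x,y';x')$. But this has a pole along $y'=\bar y$.
\fin

\stat{Lemma 5.} Along (\ref{res2}) and (\ref{res3}) the poles of $\Phi$ are at
most simple. If $(a,\bar a;o)$ is polar, then neither $(o,x;x)$ nor $(x,o;x)$ is.
\prf
Let $o_\epsilon$ be the mode near $o$ with momentum $\epsilon$. Let $a'$ be near
$\bar a$ with $k(a)+k(a')=\epsilon$, and $x'$ near $x$ with
$k(x')=k(x)+\epsilon$. Up to $O(\epsilon^2)$,
\begin{gather*}
 G(a,a';o_\epsilon)=\epsilon\,(v(o)-v(a)) \, , \qquad
 G(o_\epsilon,x;x')=\epsilon\,(v(x)-v(o)) \, , \\
 G(a,a',x;x')=\epsilon\,(v(x)-v(a)) \; .
\end{gather*}
Hence $\Phi(a,a';o_\epsilon)=\rho_o(a)/\epsilon+O(1)$ and
$\Phi(o_\epsilon,x;x')=\sigma_o(x)/\epsilon+O(1)$. For general $a$ and $x$,
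(\ref{rec}) gives
\[
  G(a,a',x;x')\,\Phi(a,a',x;x')
  =\sum_o G(o_\epsilon,x;x')\,\Phi(o_\epsilon,x;x')\,\Phi(a,a';o_\epsilon)+O(1) \; .
\]
Thus $\Phi(a,a',x;x')=\chi/\epsilon^2+O(1/\epsilon)$, where
\be
   \chi\,(v(x)-v(a))=\sum_o\rho_o(a)\,\sigma_o(x)\,(v(x)-v(o)) \; .
\ee
The points $v(a)$, $v(x)$ and the $v(o)$ are affinely independent, by (C) and
because $v(V)$ spans an infinite-dimensional space. Therefore $\chi=0$ and
$\rho_o\sigma_o=0$ for each $o$.

Reversing the order of all products gives another hierarchy with the same linear
part. Applying the above to it yields the remaining statements.
\fin

To treat the proper curves we use generic points. Let $\mathbb{K}$ be an
algebraic closure of $\C(V)$ and $V^\circ=V(\mathbb{K})\setminus V(\C)$. The group
$\mathrm{Aut}(\mathbb{K}/\C)$ acts transitively on $V^\circ$. By (B) we may
identify $a\in V^\circ$ with $w(a)$, an element of the abelian group
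$\Gamma(\mathbb{K})\times\mathbb{K}^{\mathbb{N}}$, which we write additively.

\stat{Lemma 6.} Suppose that some proper curve is polar. Then $V$ is symmetric
and all poles along proper curves are simple. Moreover, there are $M\ge3$ and
points $a_{ij}\in V^\circ$, $1\le i\ne j\le M$, with the following properties.
\begin{itemize}
\item[(i)] Setting $a_{ii}=0$, we have $a_{ij}+a_{jl}=a_{il}$ for all $i,j,l$.
\item[(ii)] Each polar proper curve has a generic point $(a_{12},a_{2l};a_{1l})$.
\item[(iii)] A doubly transitive permutation group ${\cal G}\subset S_M$ acts on
the field $L\subset\mathbb{K}$ generated by the $a_{ij}$, with
$\pi(a_{ij})=a_{\pi i,\pi j}$. The stabilizer of $(1,2)$ has fixed field
$\C(a_{12})$.
\end{itemize}
\noindent{\em Proof:}
Let $p$ be the largest order of a pole along a proper curve. For $a\in V^\circ$,
let $Z(a)$ be the set of $b\in V^\circ$ such that $(a,b;a+b)$ is a generic point
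of a proper curve with pole order $p$. By transitivity, all these sets have the
same finite size $M-2\ge1$. We claim that, for $b\in Z(a)$ and $x\in Z(a+b)$,
\be
  \mbox{either} \quad x=-b \mbox{ and } p=1 \, , \qquad
  \mbox{or} \quad x\in Z(b) \mbox{ and } b+x\in Z(a) \; .  \label{assoc}
\ee

The point $(a,b,x;a+b+x)$ is a generic point of a curve $T\subset X_3$. We study
$\varphi=\Phi(a_1,a_2,a_3;a_0)$ near a general point of $T$. One polar
hypersurface $H_1$ through $T$ comes from the proper curve through $(a,b)$. By
(\ref{fact}), the leading coefficient of $\varphi$ along $H_1$ has a pole of
order exactly $p$ along $T$, because $x\in Z(a+b)$. So a second polar
hypersurface $H_2$ must pass through $T$.

Since $b\ne-a$, Lemmas 1, 3(i) and 4 leave exactly one candidate. If $x=-b$, then
$H_2$ is $a_3=\bar a_2$, and we put $p'=1$. Otherwise $H_2$ comes from a polar
proper curve through $(b,x)$, and we let $p'\le p$ be the pole order along that
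curve. By Lemma~5, respectively (\ref{fact}), the order of $\varphi$ along $H_2$
is at most $p'$.

The hypersurfaces have local equations $\alpha=k_1-\psi_1(k_2)$ and
$\beta=k_3-\psi_2(k_2)$, so they meet transversally along $T$. The function
$h=\alpha^p\beta^{p'}\varphi$ is holomorphic. Restriction to $H_1$ shows that
$p'\ge p$. Hence $p'=p$, and $h$ does not vanish identically on $T$. If $x=-b$,
this means $p=1$. Otherwise it means $x\in Z(b)$. In the latter case we restrict
$h$ to $H_2$ and use (\ref{fact}) again. This shows that $\Phi_2$ has a pole of
order $p$ along the curve through $(a,b+x)$, which proves (\ref{assoc}).

Put $S(a)=\{0,-a\}\cup Z(a)$, a set of $M$ elements, and let $b\in Z(a)$. By
(\ref{assoc}), $x\mapsto b+x$ maps $Z(a+b)\setminus\{-b\}$ injectively into
$Z(a)\setminus\{b\}$. Counting elements, we find that $-b\in Z(a+b)$ and that this
map is onto. Hence $p=1$, $V$ is symmetric, and
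\be
    S(a+b)=S(a)-b \; .  \label{S1}
\ee

We have obtained the rule $b\in Z(a)\Rightarrow-b\in Z(a+b)$. For the reversed
hierarchy it becomes $b\in Z(a)\Rightarrow a+b\in Z(-a)$, and this gives
$S(-a)=S(a)+a$. Applying the second rule and then the first gives $-a-b\in Z(b)$.
Together with (\ref{assoc}), this shows that $S(a+b)\subset S(b)$, so these two
sets are equal. With (\ref{S1}) we conclude that
\be
    S(b)=S(a)-b \qquad \mbox{for all } b\in S(a)\setminus\{0\} \; .  \label{S2}
\ee

Now fix $a$, write $S(a)=\{s_1,\ldots,s_M\}$ with $s_1=-a$ and $s_2=0$, and put
$a_{ij}=s_j-s_i$. For $i\ne j$, (\ref{S2}) shows that $a_{ij}\in V^\circ$ and
$S(a_{ij})=S(a)-s_j$. Properties (i) and (ii) follow.

An automorphism of $\mathbb{K}/\C$ that sends $a$ to $a_{ij}$ maps $S(a)$ onto
$S(a)-s_j$. It therefore sends $a_{lm}$ to $a_{\pi l,\pi m}$, for a permutation
$\pi$ with $\pi1=i$ and $\pi2=j$. These permutations form a doubly transitive
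group $\cal G$. Every automorphism of $\mathbb{K}/\C(a)$ acts on $L$ as an element
of the stabilizer of $(1,2)$, which gives (iii).
\fin

\section{Construction of the extended hierarchy}
\label{sec:proof}

\subsection{Phases compatible with the resonances}
Averaging over the $M$ indices trivializes any 2-cocycle on the groupoid of
Lemma~6. The resulting function on $V$ may have poles, however, and these would
make the new flows nonlocal. The next lemma removes them.

\stat{Lemma 7.} In the situation of Lemma~6, let $\kappa_{ijl}\in L$ vanish unless
$i,j,l$ are distinct, and let
\be
  \pi(\kappa_{ijl})=\kappa_{\pi i,\pi j,\pi l} \, , \qquad
  \kappa_{ijl}+\kappa_{ilm}=\kappa_{jlm}+\kappa_{ijm} \; .   \label{cocycle}
\ee
Suppose that $\kappa_{ijl}$ is a polynomial in values of regular functions at
$a_{ij},a_{jl},a_{il}$. Then there is a regular function $\Omega$ on $V$ such
that
\be
   \Omega_{il}-\Omega_{ij}-\Omega_{jl}=\kappa_{ijl}   \label{cobound}
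\ee
where $\Omega_{ij}=\Omega(a_{ij})$ for $i\ne j$ and $\Omega_{ii}=0$.
\prf
By (\ref{cocycle}), $\Omega^0_{ij}=-M^{-1}\sum_m\kappa_{ijm}$ is a
$\cal G$-equivariant solution of (\ref{cobound}) in $L$.

Let $\nu$ be a place of $L/\C$ with valuation ring ${\cal O}_\nu$. Write
$i\sim_\nu j$ if $k(a_{ij})\in\Gamma({\cal O}_\nu)$. This is an equivalence
relation, by Lemma~6(i). Since $V$ is finite over $\Gamma$, for $i\ne j$ it says
that $a_{ij}\in V({\cal O}_\nu)$. Hence $\kappa_{ijl}\in{\cal O}_\nu$ if $i,j,l$
are equivalent. Let $f_i^\nu$ be the mean of $\Omega^0_{il}$ over all
$l\sim_\nu i$. Averaging (\ref{cobound}) over this class gives
\be
   \Omega^0_{ij}\equiv f_i^\nu-f_j^\nu \pmod{{\cal O}_\nu}
   \qquad \mbox{if } i\sim_\nu j \; .   \label{local}
\ee
We have $\pi(f_i^\nu)=f_{\pi i}^{\pi\nu}$, and $f^\nu\in{\cal O}_\nu^M$ for almost
all $\nu$.

Since $k(a_{12})$ is not constant, there is a place $\nu_0$ at which $1$ and $2$
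are inequivalent. Let $e\in\C^M$ be the indicator vector of one class of
$\sim_{\nu_0}$, and let $\pi\cdot y$ denote permutation of the entries of a vector
$y$. By double transitivity, $\C^M/\C(1,\ldots,1)$ is an irreducible
$\cal G$-module, and $e$ is non-zero in it. Choose a linear form $\lambda$ on this
module with $\lambda(e)=(M-1)/|{\cal G}|$. Schur's lemma and a comparison of
traces give
\be
   y\equiv\sum_{\pi\in{\cal G}}\lambda(\pi^{-1}\cdot y)\;\pi\cdot e
   \qquad \mbox{modulo multiples of } (1,\ldots,1) \; .   \label{Schur}
\ee
By linearity this also holds for $y\in L^M$.

On a complete curve, finitely many principal parts can be prescribed, with no
further poles, if one exceptional place is left free. This is the strong
approximation theorem \cite[\S1.6]{Stich}. So there is $h\in L$ with
$h-\lambda(f^\nu)\in{\cal O}_\nu$ for all $\nu\ne\nu_0$. Put
\be
   f=\sum_{\pi\in{\cal G}}\pi(h)\;\pi\cdot e
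\ee
so that $\pi(f_i)=f_{\pi i}$.

Fix $\nu$ and $i\sim_\nu j$. If $\pi\nu_0\ne\nu$, then
$\pi(h)\equiv\lambda(\pi^{-1}\cdot f^\nu)$ modulo ${\cal O}_\nu$. If
$\pi\nu_0=\nu$, then $\pi\cdot e$ is the indicator vector of a class of
$\sim_\nu$, so its $i$th and $j$th entries agree. Hence (\ref{Schur}) gives
$f_i-f_j\equiv f_i^\nu-f_j^\nu$ modulo ${\cal O}_\nu$.

Now $\Omega_{ij}=\Omega^0_{ij}-f_i+f_j$ is equivariant and solves
(\ref{cobound}). By Lemma~6(iii) it has the form $\Omega(a_{ij})$ with a rational
function $\Omega$. By (\ref{local}), $\Omega_{12}$ is integral at every place that
lies over a point of $V$. So $\Omega$ is regular.
\fin

Let $\tau_1,\tau_2,\ldots$ be noncommuting variables, which commute with the
fields.

\stat{Lemma 8.} There is a Lie series $\eta=\sum_n\omega_n\tau_n+\mbox{brackets}$,
with coefficients in $\cal O$, such that $g=e^\eta$ has the following properties.
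First, $g(o)=1$ for every zero mode. Second, $g(a)g(\bar a)=1$ if $V$ is
symmetric. Third, $g(a)g(b)=g(c)$ on every polar proper curve.
\prf
If no proper curve is polar, take $\eta=\sum_n\omega_n\tau_n$. Otherwise we use
Lemma~6 and write $g_{ij}=g(a_{ij})$ and $g_{ii}=1$.

Suppose that $\eta$ has been defined in bracket lengths less than $s$, where
$s\ge2$, so that $\eta(\bar a)=-\eta(a)$ and $g_{ij}g_{jl}=g_{il}$ in these
lengths. Let $\kappa_{ijl}$ be the part of length $s$ of
$\log(g_{ij}g_{jl}g_{il}^{-1})$. It is a Lie element and is central modulo greater
lengths. It vanishes unless $i,j,l$ are distinct. Comparing the two bracketings of
$g_{ij}g_{jl}g_{lm}$ gives (\ref{cocycle}).

We apply Lemma~7 to each coordinate of $\kappa$ in a basis of the free Lie
algebra, and add the resulting $\Omega$ to $\eta$. Then $g_{ij}g_{jl}=g_{il}$ also
holds in length $s$. The case $l=i$ of (\ref{cobound}) shows that
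$\Omega(\bar a)=-\Omega(a)$, so the induction continues. Finally $\eta(o)=0$,
because $\bar o=o$.
\fin

\subsection{Locality of the new flows}
\noindent{\em Proof of Theorem 1:}
Let $\Lambda^0$ be the map that multiplies a symbol $f(a_1,\ldots,a_N)$ by
$g(a_1)\cdots g(a_N)$. It is an algebra homomorphism from $\F'$ to
$\F'\langle\!\langle\tau\rangle\!\rangle$. Define $E_\mu$ on $\F'$ by
\be
   \Lambda=(\Phi^*)^{-1}\Lambda^0\,\Phi^*=\sum_\mu E_\mu\,\tau_\mu
\ee
where $\tau_\mu$ is the monomial associated with the word $\mu$.

Since $\Lambda$ is a homomorphism, (\ref{deconc}) holds. The coefficients of
$\Lambda^0$ are multiplications by scalar functions of the modes, so the $E_\mu$
commute. The coefficient of $\tau_n$ is $D_n^0$, so $E_{(n)}=D_n$. The product
$g(a_1)\cdots g(a_N)$ is the exponential of a Lie series, so its coefficients
satisfy the shuffle relations \cite[Ch.~3]{Reut}. It remains to show that the
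$E_\mu$ preserve $\F$. For this it suffices that all symbols of $Q=\Lambda u$ are
regular.

We have $Q_1=g$, which is regular. Suppose that $Q_1,\ldots,Q_{N-1}$ are regular.
The part of degree $N$ of $\Lambda K_n=D_nQ$ expresses
\be
   \Big(\omega_n(k_0)-\sum_{i=1}^N\omega_n(k_i)\Big)\,Q_N   \label{hom}
\ee
in terms of these and the $K_{n,j}$. Here $\omega_n(k_i)$ acts on the $i$th
argument of $Q_N$. So (\ref{hom}) is regular for every $n$. A rational function on
$\Gamma^N$ without poles along hypersurfaces is regular. As in Lemma~3(i), we
therefore only have to examine the components of $Q_N$ along the resonances. For
$N\ge4$ there are none.

For $N=2,3$ we use $Q\circ\Phi=\Lambda^0\Phi$, which gives
\begin{align}
  Q(a,b;c)&=\big(g(a)g(b)-g(c)\big)\,\Phi(a,b;c) \, ,  \label{Q2}\\
  Q(a,b,x;d)&=\big(g(a)g(b)g(x)-g(d)\big)\,\Phi(a,b,x;d) \nonumber\\
  &\quad-\sum_cQ(c,x;d)\,\Phi(a,b;c)-\sum_cQ(a,c;d)\,\Phi(b,x;c) \; . \label{Q3}
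\end{align}
In (\ref{Q2}) all poles of $\Phi$ are simple, by Lemmas 5 and 6. The first factor
vanishes on them, by Lemma~8. So $Q_2$ is regular.

At a general point of (\ref{nonpl}), every term of (\ref{Q3}) is regular, by
Lemma~4. Next consider $(a,\bar a,x;x)$. The first term of (\ref{Q3}) is regular,
because the pole is at most simple and $g(a)g(\bar a)=1$. The last sum is regular
as well. In the middle sum only the terms with $c=o_\epsilon$ can be singular, and
only if $(a,\bar a;o)$ is polar. In that case $\Phi(o_\epsilon,x;x')$ is regular,
by Lemma~5. Then (\ref{Q2}) and $g(o)=1$ give $Q(o_\epsilon,x;x')=O(\epsilon)$,
which cancels the simple pole of $\Phi(a,a';o_\epsilon)$. The resonance
$(x,a,\bar a;x)$ is treated in the same way.
\fin

\section{Examples}
\label{sec:ex}
Let $D_{m,n}$ be any deformation flow, and let $\Omega$ and $Q$ be the linear and
quadratic parts of $D_{m,n}u$. Commutativity with the $D_l$ gives
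$\Omega\in{\cal O}$ and
\be
  G_l\,Q(a,b;c)=-\big(\Theta_{m,n}(a,b)+\Omega(a)+\Omega(b)-\Omega(c)\big)\,
  K_{l,2}(a,b;c)   \label{quad}
\ee
where
\be
  \Theta_{m,n}(a,b)=\tfrac12\big(\omega_m(a)\,\omega_n(b)
  -\omega_n(a)\,\omega_m(b)\big) \; .
\ee
For $u_t=u_{xxx}+3(u^2)_x$ we have $\Phi_2=-1/(k_1k_2)$ and may take $\Omega=0$.
The deformation flow for the pair $(x,t)$ then has the quadratic part
$\frac12[u_{xx},u]$, in agreement with the KdV reduction of the flows in
\cite{DMH04ext}.

Since $\Theta_{m,n}$ is antisymmetric in $a,b$, equation (\ref{quad}) also yields
an obstruction.
\begin{itemize}
\item[(O)] Suppose that $(a,b;c)$ and $(b,a;c)$ lie in $R_2$, and that some
$K_{l,2}$ is non-zero at both points. If $D_{m,n}$ exists, then
$\Theta_{m,n}(a,b)=0$.
\end{itemize}

\subsection{One field}
\stat{Theorem 2.} Let $\omega_1=k,\omega_2,\omega_3,\ldots$ be linearly
independent polynomials. The following statements are equivalent.
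\begin{itemize}
\item[(i)] Every continuous one-field hierarchy with these linear parts has
deformation flows $D_{m,n}$ for all $m,n$.
\item[(ii)] There is no $c\ne0$ such that
$\omega_n(k)+\omega_n(c-k)=\omega_n(c)$ for all $n$ and $k$.
\end{itemize}
If (ii) holds, every such hierarchy has the full extension of Theorem~1.
\prf
If the identities in (ii) hold with $c=0$, then $\omega(0)=0$. So (ii) is
condition (D), and Theorem~1 applies.

Conversely, suppose that they hold with $c\ne0$. Then
\[
   B_n(k_1,k_2)=\frac{\omega_n(k_1)+\omega_n(k_2)-\omega_n(k_1+k_2)}{k_1+k_2-c}
\]
is a polynomial, hence the symbol of a bilinear differential operator. Define
$y\in\F$, without constant term, by $y+y^2=(\partial-c)u$, and set
\be
    D_nu=\omega_nu+B_n(y,y) \; .
\ee
Applying $\partial-c$ gives
$D_n(y+y^2)=\omega_ny+(\omega_ny)\,y+y\,(\omega_ny)$, and thus $D_ny=\omega_ny$.
So the commutators of the $D_n$ annihilate $(\partial-c)u$. They also annihilate
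$u$, because $\partial-c$ is injective on $\F$. We therefore have a hierarchy.

Let $\deg\omega_n\ge2$. On the resonance $k_1+k_2=c$,
\[
   K_{n,2}=(k_1-c)(k_2-c)\big(\omega_n'(k_2)-\omega_n'(c)\big) \, , \qquad
   \Theta_{1,n}=\tfrac12\big(k_1\,\omega_n(c)-c\,\omega_n(k_1)\big) \; .
\]
Neither vanishes identically. By (O), $D_{1,n}$ does not exist.
\fin

Condition (ii) holds if the $\omega_n$ are powers of $k$, if all of them are odd,
or if one of them has even degree. In particular, \emph{every} noncommutative
hierarchy of the form $u_{t_n}=\partial^{d_n}u+\mbox{nonlinear terms}$ has an
extension. This includes the homogeneous hierarchies classified in \cite{OW00},
but neither homogeneity nor polynomiality is needed. Condition (ii) fails, for
example, for $\omega_n=(k-1)^{2n-1}+1$ with $c=2$.

For a one-field lattice hierarchy with $\omega_n(-k)=-\omega_n(k)$, which is the
form of the linear part in the skew-symmetric class studied in \cite{NW24}, only
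(B) has to be checked.

\subsection{Gelfand-Dickey and Toda hierarchies}
The extension is already known in these two cases \cite{DMH04ext}. They show that
our conditions hold for standard systems with several fields.

Let $r\ge2$, and let $P$ be a monic polynomial of degree $r+1$ with no term of
degree $r$. Assume that its critical points are simple and its critical values
distinct. Consider the Gelfand-Dickey hierarchy \cite{Dick03} for the operator
$P(\partial)+\sum_{\alpha=1}^ru^\alpha\partial^{\alpha-1}$. Its linearization
acts on the symbol $\sum_\alpha u^\alpha q^{\alpha-1}$ as multiplication by
\be
   \omega_n=B_n(q+k)-B_n(q) \qquad \mbox{modulo} \quad \frac{P(q+k)-P(q)}{k}
\ee
where $B_n$ is the polynomial part of $P^{n/(r+1)}$ and $r+1$ does not divide $n$.
These $\omega_n$ are linearly independent, since no non-trivial linear combination
of the $B_n$ is a polynomial in $P$.

We have $\omega_1=k$ and $\omega_2=k(2q+k)$. Hence $\cal O$ is the coordinate ring
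of the curve $(P(q+k)-P(q))/k=0$, and (B) holds. The curve is smooth by the
assumptions on $P$, and irreducible because $P$ has monodromy group $S_{r+1}$.
It is symmetric under $(k,q)\mapsto(-k,q+k)$. The modes over $k=0$ are the $r$
roots of $P'$. Their velocities $B_n'(q)$, $n=1,\ldots,r$, are independent by the
Vandermonde determinant. So (A)--(D) hold.

For the Toda hierarchy with $L=(1+u^1)S^{-1}+u^2+S$, the same computation gives
$V=\C^*$ with a coordinate $q$ such that $e^k=q^2$. The $\omega_n$ span the same
space as the functions $q^n-q^{-n}$, and these generate $\C(q)$. The curve is
symmetric under $q\mapsto1/q$. The zero modes $q=\pm1$ have different velocities.
Again (A)--(D) hold.

\subsection{A reducible dispersion curve}
Irreducibility cannot be dropped from (A). Consider the triangular
system\footnote{Systems of this shape go back to Bakirov, see \cite{BSW98}.}
\be
   u_{t_n}=\partial^nu \, , \qquad y_{t_n}=\gamma_n(\partial)\,y+B_n(u,u)
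\ee
where
\[
  \gamma_n(k)=\Big(\frac{k-1}{2}\Big)^n+\Big(\frac{k+1}{2}\Big)^n , \qquad
  B_n=\frac{k_1^n+k_2^n-\gamma_n(k_1+k_2)}{(k_1-k_2)^2-1} \; .
\]
The numerator of $B_n$ vanishes for $k_1-k_2=\pm1$, so $B_n$ is a polynomial. The
flows commute, because subtracting from $y$ the quadratic expression in $u$ with
symbol $1/((k_1-k_2)^2-1)$ makes all of them linear. The second flow is
\be
   u_t=u_{xx} \, , \qquad y_t=\tfrac12\,(y_{xx}+y+u^2) \; .
\ee
Here $V$ is a disjoint union of two lines. The map $\omega$ is generically
injective, and (C) and (D) hold. But the $u$-modes with momenta $k$ and $k+1$ are
resonant in both orders, while $B_2=1/2$ and $\Theta_{1,2}=k(k+1)/2$. By (O),
there is no flow $D_{1,2}$.

\section{Remarks}
\label{sec:rem}
\noindent
1. Two deformation flows for the same pair $(m,n)$ differ by a derivation that
commutes with the hierarchy. The extension is therefore unique up to ordinary
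symmetries. The operator $\exp(\sum_{m<n}\theta_{m,n}D_{m,n})$ is a
Seiberg-Witten map in the sense of \cite{DMH04hier}. Under (A)--(D), the Moyal
deformation can thus always be removed by a substitution that is local in each
order in $\theta$ and in the fields.
\vskip.1cm
\noindent
2. Part of the argument survives without (A)--(D). Assume only that the joint
spectrum of the $\omega_n(k)$ is simple for general $k$, and that the velocity of
no branch stays on a line. The dimension count in Lemma~1 still gives
$\dim R_N\le N-1$ and excludes resonances for $N\ge4$. Then deformation flows
exist if and only if they exist modulo terms of degree four. Indeed, given such a
truncated flow with linear part $\Omega$, conjugate multiplication by
$\sum_i\Omega(a_i)+\sum_{i<j}\Theta_{m,n}(a_i,a_j)$ with $\Phi^*$. The result
agrees with the given flow up to degree three, since these terms are determined
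by $\Omega$. Its higher terms are regular by the argument following (\ref{hom}).
This criterion applies to reducible curves, such as that of the AKNS hierarchy at
zero background.
\vskip.1cm
\noindent
3. The infinitude of the flows entered only through (T) and Lemmas 1 and 5. If
there are $z$ zero modes, Theorem~1 therefore also holds for a finite family of
flows, provided that $v(V)$ spans an affine space of dimension at least
$\max(3,z+1)$.
\vskip.1cm
\noindent
4. Theorem~1 produces series whose homogeneous parts are local. We do not claim
that these series terminate or converge in general. Nor do we treat infinitely
many fields, or more than one space dimension. There the constructions of
\cite{DMH04ext,DMH05,DMH07} are still needed.

\end{document}
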